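\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Asymptotic stability of rough differential equations:\\ the optimal noise threshold for singleton attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

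\begin{abstract}
We give a criterion for the random attractor of a rough differential equation with contracting drift to be a single point. It covers bounded, affine and certain unbounded nonlinear diffusion coefficients. For fractional Brownian motion and a drift with contraction rate $\lambda$ and Lipschitz constant $L$, we determine the admissible noise intensity up to constants in dimension at least four. It is $\lambda L^{H-1}$ when $H\neq\frac12$, and $\sqrt\lambda$ when $H=\frac12$. We also characterize the dissipative drifts, possibly of superlinear growth, whose attractor is a singleton under every small noise. They are the drifts with a globally asymptotically stable hyperbolic equilibrium.
\end{abstract}

\section{Introduction}

We are concerned with the long time behaviour of the rough differential equation
\begin{equation}\label{RDE}
dy_t=b(y_t)\,dt+g(y_t)\,dx_t,\qquad y_t\in\R^d,
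\end{equation}
where $x$ is an $\R^m$-valued noise with stationary increments and the second integral is that of Gubinelli \cite{gub}. If $\dot y=b(y)$ has a globally attracting equilibrium, one expects a weak noise to turn it into a random point that attracts all solutions. We ask how weak the noise has to be, and for which drifts the expectation is correct.

Following work with Hong on Young equations \cite{DH}, Duc \cite{D19} treated $b(y)=Ay+f(y)$, where $|e^{At}|\le C_Ae^{-\lambda_At}$ and $f$ has Lipschitz constant $C_f$. His main theorem gives a pullback attractor when
\begin{equation}\label{old}
\lambda_A-C_AC_f>\tfrac12C_Ae^{\lambda_A+4(|A|+C_f)}\big\{(4C_pC_g\Gamma)^p+4C_pC_g\Gamma\big\}.
\end{equation}
Here $C_g$ measures the size of $g$, and $\Gamma$ is a moment of the $p$-variation of the noise. The attractor is a singleton if $g$ is affine, or if $g$ is bounded and $C_g$ lies below an unspecified level. For bounded $g$, later work gives attractors for dissipative drifts \cite{D22} and for drifts with a strong Lyapunov function \cite{DJ}. The closest result to ours is the singleton theorem of \cite{D22}, for strictly dissipative drifts and sufficiently small $g\in C^3_b$. Local stability of stationary solutions is studied in \cite{DHC,GVR}, and weak synchronization by large additive fractional noise in \cite{BGV}. To our knowledge, the size of the threshold has not been determined, and the global small noise results for \eqref{RDE} with general rough noise all require a global contraction property of the drift.

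\subsubsection*{Assumptions and main results}

Let $\|\cdot\|$ be any norm on $\R^d$, and let $|\cdot|$ be the Euclidean one. Write $[z,w]=\lim_{h\downarrow0}(\|z+hw\|-\|z\|)/h$. This expression is sublinear in $w$, is bounded by $\|w\|$, and equals $\langle z,w\rangle/|z|$ in the Euclidean case when $z\ne0$. We place an equilibrium of the drift at the origin, so that $b(0)=0$.

\medskip
$(\mathbf H_1)$ $b$ is $L$-Lipschitz, and $[z,b(y+z)-b(y)]\le-\lambda\|z\|$ for all $y,z$, where $0<\lambda\le L$.

$(\mathbf H_2)$ $g$ is of class $C^3$. There are a constant $C_g>0$ and a concave, nondecreasing, $1$-Lipschitz function $\ell:[0,\infty)\to(0,\infty)$ such that, with $\ell_y:=\ell(\|y\|)$,
\[
\|D^kg(y)\|\le C_g\,\ell_y^{\,1-k},\qquad y\in\R^d,\quad 0\le k\le3 .
\]

$(\mathbf H_3)$ $\bx=(x,\X)$ is a $\nu$-H\"older rough path cocycle over an ergodic metric dynamical system $(\Omega,\mathcal F,\bP,\theta)$, where $2\le\frac1\nu<p<3$. For all $h>0$,
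\[
\Gamma(h):=\big(\E\,\tn{\bx}_{p,[0,h]}^p\big)^{1/p}<\infty .
\]

Constant $\ell$ corresponds to $g\in C^3_b$. The choice $\ell(r)=\ell(0)+r$ covers all affine $g$, as well as nonlinear coefficients such as $\sqrt{1+|y|^2}$. Fractional Brownian motion with $H\in(\frac13,1)$ and its canonical lift satisfy $(\mathbf H_3)$, with $\Gamma(h)=h^H\Gamma(1)$; see \cite{FV,BRS,DHC}.

We say that \eqref{RDE} \emph{synchronizes at rate $\mu>0$} if it has a pullback attractor of the form $\{a(\omega)\}$ which attracts tempered sets, in both the pullback and the forward sense, at exponential rate at least $\mu$. The precise meaning is given in \eqref{sync}.

\begin{theorem}\label{main}
There is a constant $\kappa_p$, depending only on $p$, with the following property. If $(\mathbf H_1)$--$(\mathbf H_3)$ hold and
\begin{equation}\label{crit}
\lambda>\kappa_p\,C_g\,L\,\Gamma(1/L),
\end{equation}
then \eqref{RDE} synchronizes at rate $\lambda-\kappa_pC_gL\Gamma(1/L)$. If $\ell(r)=o(r)$ as $r\to\infty$, a pullback attractor exists even without \eqref{crit}.
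\end{theorem}

In the setting of \cite{D19}, this replaces the exponential factor in \eqref{old} by a sublinear power. It also gives the singleton property for bounded $g$ under the same criterion as for affine $g$.

\begin{corollary}\label{cor}
Let $b(y)=Ay+f(y)$ be as above and assume $(\mathbf H_3)$. Let $g$ be affine with $|Dg|\le C_g$, or let $g\in C^3_b$ with $\max_{1\le k\le3}(|g|_\infty^{k-1}|D^kg|_\infty)^{1/k}\le C_g$. Then \eqref{RDE} synchronizes if
\[
\lambda_A-C_AC_f>2\kappa_p\,C_AC_g\,(1+|A|)^{1-1/p}\,\Gamma(1).
\]
\end{corollary}

For fractional Brownian motion, \eqref{crit} reads $C_g<c\lambda L^{H-1}$. To discuss optimality, take the Euclidean norm. Let $\sigma_H(\lambda,L)$ be the supremum of all $\sigma$ for which the attractor is almost surely a singleton whenever $b$ satisfies $(\mathbf H_1)$ and $\max_{0\le k\le3}|D^kg|_\infty\le\sigma$.

\begin{theorem}\label{sharp}
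Let $d\ge4$, $m\ge1$ and $H\in(\frac13,1)$. For all $0<\lambda\le L$,
\[
\sigma_H(\lambda,L)\asymp\lambda L^{H-1}\quad\text{if }H\ne\tfrac12,\qquad\qquad \sigma_{1/2}(\lambda,L)\asymp\sqrt\lambda .
\]
The implied constants depend only on $H$, $d$ and $m$.
\end{theorem}

Brownian motion is thus the only case with a criterion independent of $L$. For any other $H$, even in the Young regime, a stiff drift can filter the past of the noise and exploit its correlation with the future.

Our last result drops both contraction and global Lipschitz continuity. Let $S_t$ be the flow of $\dot y=b(y)$, and put $\dot U(y)=\limsup_{h\downarrow0}(U(S_hy)-U(y))/h$. For a given $\ell$ we assume only dissipativity at infinity.

\medskip
$(\mathbf H_1')$ $b\in C^1$, and there is a globally Lipschitz function $U_\infty(y)\ge\|y\|$ such that for all large $\|y\|$,
\[
\dot U_\infty(y)\le-P(y),\qquad P(y):=\|y\|+\|b(y)\|+\ell_y\sup_{\|y'-y\|\le\ell_y/2}\|Db(y')\| .
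\]

For example, suppose that $|Db(y)|\le C(1+|y|)^{n-1}$ and $\langle y,b(y)\rangle\le C-c|y|^{n+1}$ for some $n\ge1$. Then $(\mathbf H_1')$ holds for every $\ell$, with $U_\infty$ a multiple of $|y|$.

\begin{theorem}\label{gas}
Fix $\ell$ and assume $(\mathbf H_1')$. The following statements are equivalent.
\begin{itemize}
\item[(a)] The origin is globally asymptotically stable for $\dot y=b(y)$, and all eigenvalues of $Db(0)$ have negative real part.
\item[(b)] There is $\delta>0$ such that \eqref{RDE} has a singleton pullback attractor whenever $(\mathbf H_2)$ and $(\mathbf H_3)$ hold and $C_g\Gamma(1)<\delta$.
\end{itemize}
In this case, let $\lambda_0>0$ be such that all these real parts are less than $-\lambda_0$. Then there is a constant $C$ such that \eqref{RDE} synchronizes at rate $\lambda_0-CC_g\Gamma(1)$ for all small $C_g\Gamma(1)$.
\end{theorem}

Theorem \ref{gas} is a rough path counterpart of the deterministic persistence theorem of Smith and Waltman \cite{SW}. For the collapse of attractors under small white noise, see \cite{Tearne}.

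Section 2 contains the pathwise estimates. We use the greedy times of Cass, Litterer and Lyons \cite{CLL}, as \cite{D19} does, but let them depend on the local speed of the drift along the solution. The cost of the additional steps is absorbed by the dissipation of a Lipschitz Lyapunov function; such functions were used for rough systems in \cite{DJ}. In Section 3 we construct the attractor and prove the results stated above.

\section{Rough integrals}

We write $y_{s,t}=y_t-y_s$ and $q=p/2$. The $r$-variation on $I$ of a path, or of a function of two times, is denoted by $\tn{\cdot}_{r,I}$. The space $\R^m\otimes\R^m$ carries the projective norm, derivatives carry operator norms, and $B(y,r)$ is a closed ball. For a rough path,
\[
\tn{\bx}_{p,[s,t]}^p:=\tn{x}_{p,[s,t]}^p+\tn{\X}_{q,[s,t]}^q
\]
is continuous and superadditive in $(s,t)$.

\subsection{Controlled rough paths}

Let $(Y,Y')$ be controlled by $x$, with remainder $R^Y_{u,v}=Y_{u,v}-Y'_ux_{u,v}$. The sewing lemma \cite{gub,FH} gives a constant $C_p$ such that
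\begin{equation}\label{sew}
\Big\|\int_u^vY\,dx-Y_ux_{u,v}-Y_u'\X_{u,v}\Big\|\le C_p\big(\tn{x}_{p,[u,v]}\tn{R^Y}_{q,[u,v]}+\tn{Y'}_{p,[u,v]}\tn{\X}_{q,[u,v]}\big).
\end{equation}
For Lipschitz $b$ and $g\in C_b^3$, equation \eqref{RDE} has a unique controlled solution, with $y'=g(y)$ \cite{D20,FH}. By localization, it has a unique maximal solution $\varphi_{s,t}(y)$ whenever $b$ is locally Lipschitz and $g\in C^3$.

In this section $b$ is locally Lipschitz and $(\mathbf H_2)$ holds. We define the locally bounded function
\[
\Lambda(y)=\max\big\{1,\ \|b(y)\|/\ell_y,\ \operatorname{Lip}\big(b;B(y,\ell_y/4)\big)\big\}.
\]
Given a second norm $\|\cdot\|_*$, we write $[\cdot,\cdot]_*$ for its bracket and put
\[
\lip_*F(y)=\limsup_{y'\to y}\frac{\|F(y')-F(y)\|_*}{\|y'-y\|_*}.
\]
This quantity is submultiplicative under composition. A bound for it on a convex set bounds the Lipschitz constant of $F$ on that set.

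\begin{lemma}\label{step}
There are $c_0\in(0,\frac12]$ and $C_0\ge1$, depending only on $p$, with the following property. Fix $y_s\in\R^d$ and $t\geq s$, and put $\Lambda=\Lambda(y_s)$, $h=t-s$, $\eps=C_g\tn{\bx}_{p,[s,t]}$. Assume that $\Lambda h\le c_0$ and $\eps\le c_0$.
\begin{itemize}
\item[(i)] For $u\in[s,t]$, both $y_u=\varphi_{s,u}(y_s)$ and $S_{u-s}y_s$ exist and lie in $B(y_s,\ell_{y_s}/8)$, and
\[
\|y_u-S_{u-s}y_s\|\le C_0\,\eps\,\ell_{y_s}.
\]
\item[(ii)] Let $\|\cdot\|\le\|\cdot\|_*\le K\|\cdot\|$ and $|\mu|\le K\Lambda$. Suppose that $[z,b(y_u+z)-b(y_u)]_*\le\mu\|z\|_*$ for all $u\in[s,t]$ and all $z$ in a fixed neighbourhood of $0$. Then
\[
\log\lip_*\varphi_{s,t}(y_s)\le\mu h+C_{p,K}\,\eps .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Replace the norm by $\|\cdot\|/\ell_{y_s}$, the coefficient $g$ by $g/C_g$, and $\bx$ by $(C_gx,C_g^2\X)$. On $O=B(y_s,\frac14)$ we then have $\|D^kg\|\le2$ for $k\le3$, $\|b\|\le2\Lambda$ and $\operatorname{Lip}b\le\Lambda$. The function $G=Dg\,g$ is bounded on $O$ together with two derivatives. Below, $C$ depends only on $p$.

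\textbf{Step 1.} Let $Y=g(y)$, $Y'=G(y)$ and $J_{u,v}=\int_u^vY\,dx$. Taylor's formula gives
\begin{equation}\label{taylor}
R^Y_{u,v}=Dg(y_u)R^y_{u,v}+\int_0^1(1-r)D^2g(y_u+ry_{u,v})[y_{u,v},y_{u,v}]\,dr .
\end{equation}
Work on an interval $[s,t']\subset[s,t]$ on which $\tn{y}_p\le\frac18$, and put $N=\tn{y}_p+\tn{R^y}_q$. By \eqref{taylor}, $\tn{R^Y}_q+\tn{Y'}_p\le CN$. Since
\[
R^y_{u,v}=\int_u^vb(y_r)\,dr+J_{u,v}-Y_ux_{u,v},\qquad y_{u,v}=Y_ux_{u,v}+R^y_{u,v},
\]
estimate \eqref{sew} yields $N\le C(\Lambda h+\eps)+C\eps N$. For small $c_0$ this gives $N<\frac18$. The $p$-variation is continuous in $t'$, so the solution exists on $[s,t]$ and $N<\frac18$ there. The same argument applies to any solution $\bar y$ starting in $B(y_s,\frac18)$, and to the case $g=0$.

\textbf{Step 2.} For such a $\bar y$, put $z=\bar y-y$, $Z=g(\bar y)-g(y)$, $Z'=G(\bar y)-G(y)$ and $D=\|z_s\|+\tn{z}_p+\tn{R^z}_q$. Let $e_{u,v}=\|y_{u,v}\|+\|\bar y_{u,v}\|$. The mean value theorem and \eqref{taylor} give
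\begin{align*}
\|Z'_{u,v}\|&\le C\big(\|z_{u,v}\|+\|z\|_\infty e_{u,v}\big),\\
\|R^Z_{u,v}\|&\le C\big(\|R^z_{u,v}\|+\|z\|_\infty(\|R^{\bar y}_{u,v}\|+e_{u,v}^2)+\|z_{u,v}\|e_{u,v}\big).
\end{align*}
By Step 1 and the Cauchy--Schwarz inequality,
\[
\|Z\|_\infty+\|Z'\|_\infty+\tn{Z'}_p+\tn{R^Z}_q\le CD .
\]
As before, \eqref{sew} gives $D\le\|z_s\|+C(\Lambda h+\eps)D$, so $D\le2\|z_s\|$ for small $c_0$. Let $\bar J$ be the integral associated with $\bar y$. One more use of \eqref{sew} shows that
\begin{equation}\label{J}
\|J_{s,u}\|\le C\eps,\qquad\|\bar J_{s,u}-J_{s,u}\|\le C\eps\|z_s\|,\qquad u\in[s,t].
\end{equation}

\textbf{Step 3.} We have $\|y_u-S_{u-s}y_s\|\le\|J_{s,u}\|+\Lambda\int_s^u\|y_r-S_{r-s}y_s\|\,dr$. Gronwall's lemma now proves (i).

For (ii), let $z_s$ be small. The path $\zeta_u=z_u-(\bar J_{s,u}-J_{s,u})$ is $C^1$, and by \eqref{J}
\[
\big\|\dot\zeta_u-\big(b(y_u+\zeta_u)-b(y_u)\big)\big\|\le C\Lambda\eps\|z_s\| .
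\]
Hence the right derivative of $\|\zeta_u\|_*$ is at most $\mu\|\zeta_u\|_*+CK\Lambda\eps\|z_s\|_*$. Since $\Lambda h\le1$ and $|\mu|h\le K$, we obtain
\[
\|z_t\|_*\le e^{\mu h}\big(1+CKe^{2K}\eps\big)\|z_s\|_* .\qedhere
\]
\end{proof}

\begin{remark}\label{lowreg}
The restriction $p<3$ is needed only for Steps 1 and 2. Let $p\ge3$, let $\bx$ be geometric, and assume $(\mathbf H_2)$ for $k\le\lfloor p\rfloor+2$. Normalize as above and cut $g$ off outside $O$. The flow $\psi_u$ of $d\psi=g(\psi)dx$ with $\psi_s=\mathrm{id}$ is then $C^2$, and $(\psi,D\psi,D^2\psi)$ solves a rough differential equation \cite[Chapter 11]{FV}. The a priori estimate of \cite[Theorem 10.14]{FV} for this equation gives $\|\psi_u-\mathrm{id}\|_{C^2}\le C\eps$. As in \cite{RS}, solutions are defined by $y_u=\psi_u(v_u)$, where $\dot v=D\psi_u(v)^{-1}b(\psi_u(v))$. Thus
\[
J_{s,u}:=y_{s,u}-\int_s^ub(y_r)\,dr=\psi_u(v_u)-v_u+\int_s^u\big(D\psi_r(v_r)^{-1}-I\big)b(y_r)\,dr .
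\]
The equation for $v$ gives $\|v_{s,u}\|\le C\Lambda h$ and $\|\bar v-v\|_\infty\le C\|z_s\|$. So the solutions stay in the required balls and \eqref{J} holds. Theorems \ref{main} and \ref{gas} therefore extend to this setting, with constants that also depend on $d$, $m$ and the norm.
\end{remark}

\subsection{Existence and uniqueness theorem}

We work under the following Lyapunov condition.

\medskip
$(\mathbf L)$ There are $K,\Lambda_0\ge1$, $\alpha\in(0,1]$ and a $K$-Lipschitz function $U$, with $U(0)=0$ and $U(y)\ge\|y\|$, such that for all $y$ and all $0\le h\le c_0/\Lambda(y)$,
\[
U(S_hy)\le U(y)-\alpha h\,\ell(U(y))\,w(y),\qquad w(y):=\max\Big\{\frac{U(y)}{\ell(U(y))},\ \Lambda(y)-\Lambda_0\Big\}.
\]

Put $\Psi(r)=\int_0^rdu/\ell(u)$ and $V=\Psi\circ U$. The properties of $\ell$ imply that $\Psi$ is concave, that $r/\ell(r)$ is nondecreasing, and that $\Psi^{-1}(v)\le\ell(0)e^v$. Set $C_1=2C_0c_0^{-p}$, fix $0<\eta\le\alpha/(2KC_1)$, and define
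\[
\Sigma(s,t)=1+\eta\Lambda_0(t-s)+\eta^{1-p}C_g^p\int_{s-1}^t\tn{\bx}^p_{p,[u,u+1]}\,du .
\]

Given $s<t$ and a starting point $y$, we define greedy times as follows. Let $t_0=s$ and $y_i=\varphi_{s,t_i}(y)$. Let $t_{i+1}$ be the largest $u\le t$ such that
\[
\Lambda(y_i)(u-t_i)\le c_0\quad\text{and}\quad C_g\tn{\bx}_{p,[t_i,u]}\le c_0 .
\]
We write $h_i=t_{i+1}-t_i$ and $\eps_i=C_g\tn{\bx}_{p,[t_i,t_{i+1}]}$. The values of $\Lambda,U,V,w$ at $y_i$ are denoted by $\Lambda_i,U_i,V_i,w_i$.

\begin{theorem}\label{apriori}
Assume $(\mathbf L)$. The greedy times reach $t$ after a finite number $n$ of steps, so solutions exist globally forward in time. Moreover,
\begin{align}
V(\varphi_{s,t}(y))+\frac\alpha2\sum_{i<n}h_iw_i&\le V(y)+KC_1\Sigma(s,t),\label{E1}\\
\sum_{i<n}\eps_i&\le2C_1\big(V(y)+\Sigma(s,t)\big),\label{E2}\\
V(\varphi_{s,t}(y))&\le\Psi\big(e^{-\alpha(t-s)/4}U(y)\big)+KC_1\Sigma(s,t).\label{E3}
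\end{align}
\end{theorem}

\begin{proof}
Since $h_i\le\frac12$, the set of $u$ with $[t_i,t_{i+1}]\subset[u,u+1]$ has measure at least $\frac12$. Superadditivity therefore gives
\[
\sum_i\eps_i^p\le2C_g^p\int_{s-1}^t\tn{\bx}^p_{p,[u,u+1]}\,du .
\]
Consider a step with $t_{i+1}<t$. Either $\Lambda_ih_i=c_0$, in which case we use $\eps_i\le\eta+\eta^{1-p}\eps_i^p$, or else $\eps_i=c_0$. In both cases
\[
\eps_i\le c_0^{-p}\big(\eta\Lambda_ih_i+\eta^{1-p}\eps_i^p\big).
\]
A step ending at $t$ has $\eps_i\le1$. Since $\Lambda_i\le\Lambda_0+w_i$, the first $k$ steps satisfy
\begin{equation}\label{sumeps}
\sum_{i<k}\eps_i\le2c_0^{-p}\Big(\Sigma(s,t)+\eta\sum_{i<k}h_iw_i\Big).
\end{equation}

By Lemma \ref{step}(i) and $(\mathbf L)$, we have $U_{i+1}\le U_i+\ell(U_i)(KC_0\eps_i-\alpha h_iw_i)$. Concavity of $\Psi$ turns this into
\[
V_{i+1}\le V_i-\alpha h_iw_i+KC_0\eps_i .
\]
Summing, and using \eqref{sumeps} and $KC_1\eta\le\alpha/2$, we get
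\[
V_k+\frac\alpha2\sum_{i<k}h_iw_i\le V_0+KC_1\Sigma(s,t).
\]
Hence the $y_k$ are bounded, and so are the $\Lambda_k$. The steps not ending at $t$ thus have lengths bounded below, and $n$ is finite. This proves \eqref{E1}. It implies $\eta\sum h_iw_i\le V_0+\Sigma(s,t)$, and \eqref{E2} follows from \eqref{sumeps}.

For \eqref{E3} we may assume that $v_n:=V_n-KC_1\Sigma(s,t)>0$. Put
\[
v_j=v_n+\frac\alpha2\sum_{j\le i<n}h_iw_i,\qquad r_j=\Psi^{-1}(v_j).
\]
Estimate \eqref{E1}, started at $t_j$, gives $v_j\le V_j$. So $r_{j+1}\le r_j\le U_j$, and
\[
\frac{r_j-r_{j+1}}{\ell(r_{j+1})}\ge v_j-v_{j+1}=\frac\alpha2h_jw_j\ge\frac\alpha2h_j\frac{r_{j+1}}{\ell(r_{j+1})}.
\]
Thus $r_j\ge(1+\alpha h_j/2)r_{j+1}\ge e^{\alpha h_j/4}r_{j+1}$. It follows that $r_n\le e^{-\alpha(t-s)/4}U_0$, which is \eqref{E3}.
\end{proof}

\section{Random attractors}

\subsection{Generation of the random dynamical system}

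The cocycle property in $(\mathbf H_3)$ means that $\bx_{s+u,t+u}(\omega)=\bx_{s,t}(\theta_u\omega)$. Under $(\mathbf L)$, uniqueness gives $\varphi_{s,t}(\omega)=\varphi(t-s,\theta_s\omega)$, where $\varphi(t,\omega):=\varphi_{0,t}(\omega)$. This map is continuous in the initial value by Lemma \ref{step}. It is measurable in $\omega$, being a pointwise limit of solutions with truncated coefficients. So $\varphi$ is a random dynamical system, as in \cite{BRS}.

A random set $D$ is \emph{tempered} if $D(\omega)\subset B(0,R(\omega))$ with $\log^+R(\theta_t\omega)=o(|t|)$ as $t\to\pm\infty$. A \emph{pullback attractor} is a tempered compact random set $\cA$ with $\varphi(t,\omega)\cA(\omega)=\cA(\theta_t\omega)$ that attracts $\varphi(T,\theta_{-T}\omega)D(\theta_{-T}\omega)$, as $T\to\infty$, for every tempered $D$. It exists, and is unique, if some compact tempered set absorbs all tempered sets in the pullback sense \cite[Theorem 3]{CK}. Synchronization at rate $\mu$ means that $\cA=\{a\}$ and that, for every tempered $D$, almost surely
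\begin{equation}\label{sync}
\limsup_{T\to\infty}\frac1T\log\sup_{y\in D(\theta_s\omega)}\|\varphi_{s,s+T}(y)-a(\theta_{s+T}\omega)\|\le-\mu\qquad\text{for } s=-T\text{ and for }s=0 .
\end{equation}

By Birkhoff's theorem for the flow $\theta$, on an invariant set of full measure we have
\begin{equation}\label{birk}
\Sigma(s,t)\le\beta(t-s)+o(|s|+|t|),\qquad\beta:=\eta\Lambda_0+\eta^{1-p}\big(C_g\Gamma(1)\big)^p .
\end{equation}
The error term means that for each $\delta>0$ it is at most $M_\delta(\omega)+\delta(|s|+|t|)$.

\subsection{Existence of pullback attractors}

\begin{proposition}\label{exist}
Assume $(\mathbf L)$, $(\mathbf H_2)$ and $(\mathbf H_3)$. Suppose that $\varkappa:=\alpha r/(2\ell(r))>KC_1\beta$ for some $r>0$. Then $\varphi$ has a pullback attractor.
\end{proposition}

\begin{proof}
Define
\[
\rho(\omega)=\Psi(r)+\varkappa+\sup_{u\le0}\big(KC_1\Sigma(u,0)-\varkappa|u|\big).
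\]
By \eqref{birk}, $\rho$ is finite and $\rho(\theta_t\omega)=o(|t|)$. So the ball $B(0,\ell(0)e^{\rho})$, which contains $\{V\le\rho\}$, is tempered. We show that it is absorbing.

Choose $\delta>0$ with $(1-\delta)\varkappa>KC_1\beta$. Start a solution at time $-T$ in $D(\theta_{-T}\omega)$, where $D$ is tempered. By \eqref{E3}, at time $s=-(1-\delta)T$ it satisfies $V\le KC_1\beta\delta T+o(T)$, uniformly in the starting point. Consider its greedy times from $s$ to $0$. If $U_i>r$ for all $i<n$, then \eqref{E1} gives
\[
(1-\delta)\varkappa T\le KC_1\beta T+o(T),
\]
which is false for large $T$. So there is a last index $j<n$ with $U_j\le r$. Applying \eqref{E1} from $t_j$, we find
\[
V_n\le\Psi(r)+KC_1\Sigma(t_j,0)-\varkappa(|t_j|-h_j)\le\rho(\omega).\qedhere
\]
\end{proof}

\subsection{Singleton attractors}

\begin{proposition}\label{single}
Assume $(\mathbf L)$, $(\mathbf H_2)$ and $(\mathbf H_3)$, and let $\eta>C_g\Gamma(1)$ satisfy $4KC_1(\Lambda_0+1)\eta<\alpha$. Suppose that, for some norm $\|\cdot\|_*$ and all $s<t$ and $y$,
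\begin{equation}\label{lipbound}
\log\lip_*\varphi_{s,t}(y)\le-\lambda_0(t-s)+C_2\big(V(y)+\Sigma(s,t)\big).
\end{equation}
If $\mu:=\lambda_0-C_2(\Lambda_0+1)\eta$ is positive, then \eqref{RDE} synchronizes at rate $\mu$.
\end{proposition}

\begin{proof}
We have $\beta\le(\Lambda_0+1)\eta$. Since $r/\ell(r)\ge\frac12$ for $r=\ell(0)$, Proposition \ref{exist} gives an attractor $\cA$.

Let $s=0$ or $s=-T$, let $\log^+R_T=o(T)$, and fix $\delta\in(0,1)$. By \eqref{E3}, on $\varphi_{s,s+\delta T}(B(0,R_T))$ we have $V\le v_T$, where $v_T=KC_1\beta\delta T+o(T)$. This set therefore lies in the ball $B_T=B(0,\Psi^{-1}(v_T))$. The radius of $B_T$ is at most $\ell(0)e^{v_T}$, and $V\le Kv_T$ on $B_T$ by concavity of $\Psi$. Since $B_T$ is convex, \eqref{lipbound} and \eqref{birk} give
\[
\log\diam\varphi_{s,s+T}(B(0,R_T))\le(1+C_2K)v_T-\lambda_0(1-\delta)T+C_2\beta T+o(T).
\]
Divide by $T$, let $T\to\infty$, and then let $\delta\to0$. This yields
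\begin{equation}\label{diam}
\limsup_{T\to\infty}\frac1T\log\diam\varphi_{s,s+T}(B(0,R_T))\le-\mu .
\end{equation}
The set $\cA$ is tempered and $\cA(\omega)=\varphi_{-T,0}\cA(\theta_{-T}\omega)$, so it is a singleton $\{a\}$. To obtain \eqref{sync}, apply \eqref{diam} to a ball containing $D(\theta_s\omega)$ and $a(\theta_s\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescaling time replaces $(\lambda,L,\Gamma(1))$ by $(\lambda/L,1,\Gamma(1/L))$, so we may assume $L=1$. Then $\Lambda(y)\le\max\{1,\|y\|/\ell_y\}$, and $\|S_hy\|\le e^{-\lambda h}\|y\|\le(1-\lambda h/2)\|y\|$ for $h\le1$. Thus $(\mathbf L)$ holds with
\[
U=\|\cdot\|,\qquad K=\Lambda_0=1,\qquad\alpha=\lambda/2 .
\]
If $\ell(r)=o(r)$, Proposition \ref{exist} applies with any admissible $\eta$ and a large $r$.

Next, Lemma \ref{step}(ii) applies to every greedy step with $\|\cdot\|_*=\|\cdot\|$ and $\mu=-\lambda$. Together with \eqref{E2}, this gives \eqref{lipbound} with $\lambda_0=\lambda$ and $C_2=2C_1C_{p,1}$. Put $\kappa_p=\max\{16C_1,2C_2\}$. Proposition \ref{single} applies whenever $C_g\Gamma(1)<\eta<\lambda/\kappa_p$, and gives the rate $\lambda-\kappa_p\eta$. Finally, let $\eta$ decrease to $C_g\Gamma(1)$.
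\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the standard adapted norm $\|z\|=\sup_{t\ge0}e^{\lambda_At}|e^{At}z|$. It satisfies
\[
|z|\le\|z\|\le C_A|z|,\qquad[z,Az]\le-\lambda_A\|z\|,\qquad\|Az\|\le|A|\,\|z\| .
\]
In this norm $f$ is $C_AC_f$-Lipschitz, and $C_AC_f<\lambda_A\le|A|$. The flow of $b$ is therefore a strict contraction, and we move its equilibrium to the origin. Then $(\mathbf H_1)$ holds with $\lambda=\lambda_A-C_AC_f$ and $L=\lceil2|A|\rceil$.

Assumption $(\mathbf H_2)$ holds with the constant $C_AC_g$. In the bounded case with $g\neq0$, take $\ell\equiv|g|_\infty/C_g$. In the affine case, take $\ell(r)=\ell(0)+r$ with $\ell(0)$ large.

As $L$ is an integer, superadditivity and stationarity give $L\Gamma(1/L)^p\le\Gamma(1)^p$. Hence $L\Gamma(1/L)\le2(1+|A|)^{1-1/p}\Gamma(1)$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Optimality for fractional Brownian motion}

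In this subsection the norm is Euclidean and $g$ is bounded, so the attractor exists by Theorem \ref{main}. Self-similarity gives
\begin{equation}\label{scale}
\sigma_H(\lambda,L)=L^H\sigma_H(\lambda/L,1).
\end{equation}
Our examples use a single component $B$ of the noise. They extend to higher dimensions by adding equations $\dot y_j=-\lambda y_j$. The lift of $B$ is geometric, so the ordinary chain rule applies.

Let $Z$ be the stationary solution of $dZ=-Z\,dt+dB$. It is a centred Gaussian process, and by \cite{CKM} its covariance is
\begin{equation}\label{spec}
\mathcal R(s)=c_H\int_0^\infty\cos(ks)\frac{k^{1-2H}}{1+k^2}\,dk,\qquad c_H>0 .
\end{equation}
Both $Z_t$ and $O_t:=\sup_{0\le r\le1}|B_{t,t+r}|$ are almost surely $o(|t|)$, because their suprema over unit intervals are stationary and integrable. We fix a smooth, odd, nondecreasing function $\tau$ with $|\tau|\le\frac32$, such that $\tau(r)=r$ on $[-1,1]$ and $\tau$ is constant on $[2,\infty)$.

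\begin{lemma}\label{notsingle}
Let $y=(u,v)$, where $u$ solves a closed equation having a tempered stationary solution $u_t$. Suppose that along $u_t$ the equation for $v$ is linear in the region $|v|\le r_0$. Suppose also that there is $c(\omega)>0$ such that, for every $T$, this linear equation has a nonzero solution on $[-T,0]$ with
\begin{equation}\label{back}
|v_0|\ge c(\omega)\sup_{-T\le t\le0}|v_t| .
\end{equation}
Then, almost surely, the attractor is not a singleton.
\end{lemma}

\begin{proof}
Normalize $v$ so that the supremum in \eqref{back} equals $r_0$. Then $(u_t,v_t)$ and $(u_t,0)$ both solve \eqref{RDE} on $[-T,0]$. They start in the tempered set $\{u_{-T}\}\times B(0,r_0)$, and they end at distance at least $c(\omega)r_0$ from each other. Since $T$ is arbitrary, this set is not attracted to a point.
\end{proof}

\begin{proposition}\label{ex1}
For every $H$ there is $C$ such that $\sigma_H(\lambda,1)\le C\sqrt\lambda$ for all $\lambda\in(0,1]$.
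\end{proposition}

\begin{proof}
On $\R^2$ take $b(u,v)=(-u,-\lambda v)$ and $g(u,v)=\sigma(1,\tau(u)\tau(v))$, with stationary solution $u_t=\sigma Z_t$. For $|v|\le1$ we have $dv=-\lambda v\,dt+\sigma\tau(u)v\,dB$. If $F'=\tau$, then $\log|v_t|-F(u_t)$ has derivative $u_t\tau(u_t)-\lambda$. By the ergodic theorem, as $t\to-\infty$,
\[
\log|v_0|-\log|v_t|=\big(\E[u_0\tau(u_0)]-\lambda\big)|t|+o(|t|).
\]
Now $\E[u_0\tau(u_0)]\ge\min(\sigma,\sigma^2)\,\E\min(|Z_0|,Z_0^2)$. This exceeds $\lambda$ when $\sigma$ is a large enough multiple of $\sqrt\lambda$. Then \eqref{back} holds.
\end{proof}

The next example is the main one. A filter of the noise steers the least contracted direction of the drift, at no cost in contraction.

\begin{proposition}\label{ex2}
Let $H\ne\frac12$. There are $L_0\ge1$ and $C$ such that $\sigma_H(\lambda,L_0)\le C\lambda$ for all $\lambda\in(0,\frac14]$.
\end{proposition}

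\begin{proof}
\textbf{Step 1: the system.} Put $\phi(z)=\frac12\operatorname{sgn}(2H-1)\sin z$. For $z\in\R$ and $|\xi|\le\frac12$, let
\[
n=\sqrt{1-\xi^2},\qquad\varpi=\frac{\xi-\phi(z)}{2n},\qquad
Q(z,\xi)=\begin{pmatrix}-1+\xi&n-\varpi\\ n+\varpi&-1-\xi\end{pmatrix}.
\]
On this strip the diagonal entries are at least $-\frac32$. The off-diagonal entries are at least $\frac{\sqrt3}2-\frac1{\sqrt3}>\frac14$. Extend $Q$ to all $\xi$ by replacing $\xi$ with $\frac12\tau(2\xi)$ in these formulas. Then $Q$ is smooth, $|Q|$ and $|DQ|$ are bounded by an absolute constant $C_Q$, and the symmetric part of $Q$ has eigenvalues $0$ and $-2$.

Given $\sigma>0$, put $r_1=\min\{1,\sigma\lambda/(2C_Q)\}$. Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on some interval $[0,r_0]$, vanishes on $[r_1,\infty)$, and satisfies $|r\chi'(r)|\le\lambda/(2C_Q)$. This is possible because $1/r$ is not integrable at $0$. For $(u,v)\in\R^2\times\R^2$, define
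\begin{align*}
b(u,v)&=\big(-u_1,\ \ \sigma\phi(u_1/\sigma)-u_2,\ \ -2\lambda v+\chi(|v|)\,Q(u/\sigma)\,v\big),\\
g(u,v)&=\sigma\big(1,\ 0,\ \tau(v_1),\ -\tau(v_2)\big).
\end{align*}
The Jacobian of $b$ is the sum of the block diagonal matrix
\[
\begin{pmatrix}-1&0\\ \phi'&-1\end{pmatrix}\oplus(-2\lambda I+\chi Q)
\]
and two terms coming from $\chi'$ and from $DQ$. The symmetric part of the block diagonal matrix is at most $-2\lambda I$. Each of the other two terms has norm at most $\lambda/2$. So $(\mathbf H_1)$ holds with rate $\lambda$ and an absolute constant $L_0$. Also $\max_{k\le3}|D^kg|_\infty\le C\sigma$.

The equation for $u$ has the stationary solution $\sigma(Z_t,\xi_t)$, where
\[
\xi_t=\int_0^\infty e^{-s}\phi(Z_{t-s})\,ds\in[-\tfrac12,\tfrac12],\qquad\dot\xi=\phi(Z)-\xi=-2n\varpi .
\]
Along it, for $|v|\le r_0$,
\begin{equation}\label{lin}
dv=\big(Q(Z_t,\xi_t)-2\lambda I\big)v\,dt+\sigma\operatorname{diag}(1,-1)\,v\,dB .
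\end{equation}

\textbf{Step 2: the filter predicts the noise.} We use $dB=dZ+Z\,dt$ and integrate by parts. By the ergodic theorem, as $t\to-\infty$,
\begin{equation}\label{work}
\int_t^0\xi\,dB=\xi_0Z_0-\xi_tZ_t+\int_t^0Z_r\big(2\xi_r-\phi(Z_r)\big)\,dr=\vartheta|t|+o(|t|),
\end{equation}
where $\vartheta=\E[Z_0(2\xi_0-\phi(Z_0))]$. Gaussian integration by parts gives $\E[Z_0\phi(Z_{-s})]=\mathcal R(s)\,\E\phi'(Z_0)$. Hence, by \eqref{spec},
\begin{align*}
\frac{\vartheta}{\E\phi'(Z_0)}&=2\int_0^\infty e^{-s}\mathcal R(s)\,ds-\mathcal R(0)=c_H\int_0^\infty\frac{(1-k^2)k^{1-2H}}{(1+k^2)^2}\,dk\\
&=c_H\int_0^1\frac{(1-k^2)(k^{1-2H}-k^{2H-1})}{(1+k^2)^2}\,dk .
\end{align*}
The last step substitutes $k\mapsto1/k$ on $(1,\infty)$. The last integral has the sign of $2H-1$, and so does $\E\phi'(Z_0)$. Therefore $\vartheta>0$. We choose $\sigma=3\lambda/\vartheta$.

\textbf{Step 3: positivity.} Let $v$ solve \eqref{lin} on $[-T,0]$, with $v_{-T}=(1,1)$. For fixed $t$, the vector $(e^{-\sigma B_{t,r}}v_1(r),e^{\sigma B_{t,r}}v_2(r))$ solves a linear ordinary differential equation in $r$. For $r\in[t,t+1]$, its matrix has diagonal entries at least $-2$ and off-diagonal entries at least $\frac14e^{-2\sigma O_t}$. So both components of $v$ stay positive, and
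\begin{equation}\label{pos}
\min\{v_1(t+1),v_2(t+1)\}\ge\tfrac14e^{-2-3\sigma O_t}|v_t|,\qquad-T\le t\le-1 .
\end{equation}

\textbf{Step 4: growth.} We use an entropy functional, in the spirit of the variational formula of Donsker and Varadhan \cite{DV}. Put $\pi_1=(1+\xi)/2$, $\pi_2=(1-\xi)/2$ and
\[
W=\sum_{i=1}^2\pi_i\log\frac{v_i}{\sqrt{\pi_i}},\qquad\zeta=\log\frac{v_2/\sqrt{\pi_2}}{v_1/\sqrt{\pi_1}} .
\]
Jensen's inequality gives $\log\min_iv_i\le W\le\log|v|$. We have the identities
\[
\dot\pi_2=-\dot\pi_1=n\varpi,\qquad\pi_1Q_{11}+\pi_2Q_{22}=-n^2,\qquad\pi_1\frac{v_2}{v_1}=\frac n2e^{\zeta},\qquad\pi_2\frac{v_1}{v_2}=\frac n2e^{-\zeta}.
\]
From them and \eqref{lin},
\[
dW=\Big(n\varpi\zeta-n^2+\frac n2(n-\varpi)e^{\zeta}+\frac n2(n+\varpi)e^{-\zeta}-2\lambda\Big)dt+\sigma\xi\,dB .
\]
Since $n\pm\varpi>0$ and $e^{\pm\zeta}\ge1\pm\zeta$, the coefficient of $dt$ is at least $-2\lambda$. Combining this with \eqref{work} and \eqref{pos}, we obtain for $-T\le t\le-1$
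\[
\log|v_0|\ge W_{t+1}+\sigma\int_{t+1}^0\xi\,dB-2\lambda|t+1|\ge\log|v_t|+\lambda|t|+o(|t|).
\]
The error term is locally bounded in $t$ and does not depend on $T$. For $t\in[-1,0]$ we have $|v_t|\le C(\omega)|v_0|$, because the linear flow is invertible. So \eqref{back} holds, and Lemma \ref{notsingle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{scale} we may take $L=1$.

Let $H\ne\frac12$. The lower bound is Theorem \ref{main} with $\ell\equiv1$. The upper bound follows from Proposition \ref{ex2} and \eqref{scale} when $\lambda\le1/(4L_0)$. For the remaining $\lambda$ it follows from Proposition \ref{ex1}.

Let $H=\frac12$. The upper bound is Proposition \ref{ex1}. The lower bound is the classical moment argument. Solutions of \eqref{RDE} coincide with the Stratonovich ones \cite[Chapter 9]{FH}, and the It\^o correction $\frac12\sum_jDg_j\,g_j$ is $m\sigma^2$-Lipschitz. Put $r=d+1$ and assume $rm\sigma^2\le\lambda/2$. It\^o's formula gives
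\[
\E|\varphi_{0,t}(y)-\varphi_{0,t}(y')|^r\le e^{-r\lambda t/2}|y-y'|^r .
\]
As $r>d$, Kolmogorov's continuity estimate yields $\E(\diam\varphi_{0,t}B(0,R))^r\le C_Re^{-r\lambda t/2}$. By invariance of $\cA$ and stationarity, for every $\delta>0$,
\[
\bP(\diam\cA>\delta)\le\bP\big(\cA\not\subset B(0,R)\big)+\bP\big(\diam\varphi_{0,t}B(0,R)>\delta\big).
\]
Letting $t\to\infty$ and then $R\to\infty$ shows that $\cA$ is almost surely a singleton.
\end{proof}

\begin{remark}
Theorem \ref{sharp} concerns the whole class $(\mathbf H_1)$ in dimension $d\ge4$. For $H\ne\frac12$ we do not determine the threshold in lower dimensions, nor for the narrower class of Corollary \ref{cor}. The drift in Proposition \ref{ex1} does belong to that class, with $f=0$ and $C_A=1$. After rescaling, it shows that the threshold there is at most $C\lambda_A^{1/2}|A|^{H-1/2}$. So for $H<\frac12$ some positive power of $|A|$ is necessary in the corollary.
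\end{remark}

\subsection{Drifts that do not contract}

\begin{proof}[Proof of Theorem \ref{gas}]
Assume (b), and take the deterministic noise $x_t=(t,0,\dots,0)$ with its canonical lift. For $g=0$ the attractor is a point, necessarily the origin, and it attracts bounded sets. So the origin is globally asymptotically stable. Now let the first column of $g$ be $\sigma\chi(y)y$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. For small $\sigma>0$, the origin is again the attractor, and hence is stable. Therefore $Db(0)+\sigma I$ has no eigenvalue with positive real part. This proves (a).

Now assume (a). We verify the hypotheses of Proposition \ref{single}. All constants below depend only on $b$, $\ell$, $p$, $\lambda_0$ and the norm.

\textbf{Step 1: a Lyapunov function.} Choose $\lambda_1$ slightly larger than $\lambda_0$, and put $\|z\|_*=\sup_{t\ge0}e^{\lambda_1t}\|e^{tDb(0)}z\|$. By continuity of $Db$, there is $r>0$ such that
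\begin{equation}\label{local}
[z,b(y+z)-b(y)]_*\le-\lambda_0\|z\|_*\qquad\text{whenever }\|y\|_*,\|y+z\|_*\le2r .
\end{equation}
The converse Lyapunov theorem (see \cite{LSW}) provides a smooth proper function $U_{\rm c}\ge0$ with $U_{\rm c}(0)=0$ and $\dot U_{\rm c}<0$ away from $0$. Choose $R_1>U_\infty(0)$ so large that $\dot U_\infty\le-P$ on $\{U_\infty\ge R_1\}$. Choose $R_2$ larger than the maximum of $U_{\rm c}$ on $\{U_\infty\le R_1\}$. Put
\[
U=M\big(\min\{\|\cdot\|_*,r\}+\min\{U_{\rm c},R_2\}+(U_\infty-R_1)^+\big).
\]
Each summand is globally Lipschitz, vanishes at $0$, and is nonincreasing along $S_t$. The first decreases on $\{\|y\|_*<r\}$ by \eqref{local}. The third decreases on $\{U_\infty>R_1\}$, and the second on the remaining compact set. Hence, for large $M$,
\[
U(y)\ge\|y\|,\qquad\dot U(y)\le-\|y\|\ \text{ everywhere},\qquad\dot U\le-P\ \text{ outside a ball}.
\]
Fix $K\ge\max\{1,\lambda_0\}$ such that $U$ is $K$-Lipschitz and $\|\cdot\|_*\le K\|\cdot\|$.

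\textbf{Step 2: condition $(\mathbf L)$.} Let $h\le c_0/\Lambda(y)$, so that $y'=S_uy$ lies in $B(y,\ell_y/8)$ for $u\le h$. Then $\ell_{y'}\ge\frac78\ell_y$ and $B(y,\ell_y/4)\subset B(y',\ell_{y'}/2)$.

If $\|y\|\ge R_3$, with $R_3$ large, we also have $\|y'\|\ge\|y\|/2$. It follows that $\|y\|+\ell_y(\Lambda(y)-1)\le2P(y')$. Since $\ell(U(y))\le K\ell_y$, we get, for any $\Lambda_0\ge1$,
\[
\ell(U(y))\,w(y)\le2KP(y')\le-2K\dot U(y').
\]

For $\|y\|\le R_3$, let $\Lambda_0$ be the supremum of $\Lambda$ on this ball. Gronwall's lemma gives $\|y\|\le C\|y'\|$. Hence
\[
\ell(U(y))\,w(y)=U(y)\le CK\|y'\|\le-CK\dot U(y').
\]
Integrating over $u\in[0,h]$ proves $(\mathbf L)$ for some $\alpha>0$.

\textbf{Step 3: the Lipschitz bound.} Put $\eps_*=r/(2KC_0\ell(r))$. Call a greedy step \emph{good} if $\|y_i\|_*\le r$ and $\eps_i\le\eps_*$. During a good step the solution stays in $\{\|\cdot\|_*\le\frac32r\}$, by \eqref{local} and Lemma \ref{step}(i). So Lemma \ref{step}(ii) applies with $\mu_i=-\lambda_0$.

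For any other step it applies with $\mu_i=K\Lambda_i$, and there are two cases. If $\|y_i\|_*>r$, then $w_i$ is bounded below by a positive constant, so $\Lambda_i\le\Lambda_0+w_i\le Cw_i$. If $\eps_i>\eps_*$, then $\Lambda_ih_i\le c_0\le C\eps_i$. Thus every step satisfies
\[
\mu_ih_i\le-\lambda_0h_i+C(h_iw_i+\eps_i).
\]
Summing, and using \eqref{E1} and \eqref{E2}, we obtain \eqref{lipbound} with a constant $C_2$ independent of $g$, of the noise and of $\eta$. Proposition \ref{single} now applies when $C_g\Gamma(1)$ is small. Letting $\eta$ decrease to $C_g\Gamma(1)$ gives (b) and the stated rate.
\end{proof}

\end{document}
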